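# SMEFT analysis of the electroweak sector: the exact flat directions of vector boson scattering through dimension 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which combinations of bosonic SMEFT operators vector boson scattering (VBS) can constrain at tree level. There are 66 electroweak bosonic operators of dimension 6 and 8. Given six precision constants and a generic condition on the parton densities, the linear correction to the $pp\to e^+e^-\mu^+\mu^-jj$ distribution fixes exactly 52 combinations, even when all fermionic and gluonic operators are left free. Same-sign $WW$ scattering with resolved neutrinos adds one. The other 13 are invisible in both channels. The dimension 6 basis together with all anomalous quartic couplings misses exactly nine visible directions, which we list. The proof rests on a statement valid at every operator dimension. We also show that quadratic fits of the quartic couplings have no second solution.

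## 1 Introduction

VBS data are now part of EFT interpretations of the LHC. Ref. [2] fitted 16 dimension 6 coefficients to diboson and VBS measurements at the linear level. Gomez-Ambrosio and Magni [1] added two-operator fits, which show numerically that VBS closes directions left open by diboson data. They also pointed out that the basis of anomalous quartic gauge couplings (aQGCs) [5] is incomplete. They proposed to identify the relevant operators in the full dimension 8 basis and to compare the resulting fits.

Later work has advanced each side separately. Dimension 6 sensitivities were studied in [3], and the aQGC basis was completed to 34 operators in [6]. The 2026 ATLAS combination [4] profiles 17 of them, with dimension 6 switched off. For universal theories, Ref. [9] included dimension 8 in precision and diboson fits.

To our knowledge, it has not been established which directions remain measurable in VBS when all these operators are present together. The answer is not evident, because helicities and flavours are summed over and many operators barely interfere with the SM [15]. We find the following for the 66 bosonic operators.

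| Tree-level data | Combinations determined |
|---|---|
| Diboson production | at most 11 |
| $e^+e^-\mu^+\mu^-jj$ | exactly 52 |
| The same, plus $W^+W^+jj$ with resolved neutrinos | exactly 53 |

Several ingredients are known. Pseudo observables were defined by pole residues in [12]. Fermion angular distributions serve as boson polarimeters in [13, 14]. The absorption of powers of $\varphi^\dagger\varphi$ into effective couplings underlies [9–11], and accounts for our 13 invisible directions. The new result is the converse: in the hadronic cross section, with all other operators free, these and one quartic coupling are the only flat directions.

Section 2 proves the statement that holds at all dimensions. Section 3 applies it through dimension 8, and Section 4 discusses the consequences for fits.

## 2 Flat directions in VBS fits

### 2.1 Setting

We work at tree level with all diagrams, including non-resonant and QCD-induced ones. We take massless light fermions, four flavours in the proton, a unit CKM matrix and a fixed factorisation scale. Widths are set to zero until Section 4.

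Let $\delta\mathcal L$ be a local, Hermitian, Lorentz-invariant perturbation of the unitary-gauge SM Lagrangian that preserves the colour and electromagnetic gauge symmetries. We require that it keep the light fermions massless and the on-shell gauge couplings of the fermions independent of generation. This covers the flavour-universal SMEFT and HEFT at any order. Shifts of the SM parameters count as part of $\delta\mathcal L$.

Let $\Omega$ be an open set of $e^+e^-\mu^+\mu^-jj$ events, away from singular propagators. Jet flavours and spins are not observed. We call $\delta\mathcal L$ **flat** if, to first order, it changes neither the fully differential cross section on $\Omega$ nor the constants

$$\alpha,\quad m_W,\quad m_Z,\quad m_h,\quad \Gamma(Z\to\ell^+\ell^-),\quad \Gamma(Z\to\text{hadrons}).$$

Each event fixes the momentum fractions $x_{1,2}=\sqrt\tau\,e^{\pm y}$. Let $F_i$ run over the densities $U=u+c$, $D=d+s$, $\bar U$ and $\bar D$. We assume throughout:

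**(L)** For some $\tau$, the 16 products $F_i(x_1)F_j(x_2)$ are linearly independent functions of $y$ on the range covered by $\Omega$.

This says that one $16\times16$ determinant is non-zero. By continuity it then holds for an interval of $\tau$.

For example, (L) holds if the $F_i$ span four functions $(1-x)^{\beta_i}h_i(x)$, with $h_i\not\equiv0$ analytic on $(0,1]$ and no difference $\beta_i-\beta_j$ an integer. In that case a linear relation continues to $x_1\to1$, where the powers separate $i$. The same argument in $x_2$ then separates $j$.

We use one standard fact about on-shell three-point amplitudes [16, 17]. They are in one-to-one linear correspondence with the following couplings:

- $WWZ$: $g_1^Z,\kappa_Z,\lambda_Z,\tilde\kappa_Z,\tilde\lambda_Z,g_4^Z,g_5^Z$.
- $WW\gamma$: $e,\kappa_\gamma,\lambda_\gamma,\tilde\kappa_\gamma,\tilde\lambda_\gamma$.
- $hVV'$: the coefficients of $hV_{\mu\nu}V'^{\mu\nu}$ and $hV_{\mu\nu}\tilde V'^{\mu\nu}$, and for $WW$ and $ZZ$ also that of $hV_\mu V'^\mu$.

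Only $g_4^Z$ and $g_5^Z$ are odd under charge conjugation $C$.

### 2.2 What a flat direction must preserve

**Theorem 1.** *A flat perturbation, of any operator dimension, leaves unchanged to first order:*

1. *the on-shell amplitudes $W^+W^-ZZ$ and $ZZZZ$, and the $C$-even parts of $W^+W^-Z\gamma$ and $W^+W^-\gamma\gamma$;*
2. *all the three-point couplings listed above;*
3. *the $Z$ couplings to charged leptons and light quarks, and the modulus of the left-handed $W$ coupling to quarks.*

**Proof.**

*Step 1: the leading pole.* Take all momenta incoming and group them in four pairs $(k_i,k_i')$. Pairs 1 and 2 each consist of a beam parton and a jet. Pairs 3 and 4 are $e^+e^-$ and $\mu^+\mu^-$. Put $q_i=k_i+k_i'$ and $r_i=k_i-k_i'$, so that $r_i\cdot q_i=0$ and $r_i^2=-q_i^2$.

Assign to the pairs the bosons $(W,W,V,V')$ with $V,V'\in\{Z,\gamma\}$, or $(Z,Z,Z,Z)$, and call their masses $m_i$. In the spin-summed squared amplitude, the coefficient of $\prod_i(q_i^2-m_i^2)^{-2}$ at the pole is, up to a constant,

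$$R=(T_1\otimes T_2\otimes T_3\otimes T_4)\cdot(M\otimes\bar M),\tag{1}$$

$$T^{\mu\nu}=w\,(q^\mu q^\nu-q^2g^{\mu\nu}-r^\mu r^\nu)+ia\,\epsilon^{\mu\nu\rho\sigma}r_\rho q_\sigma .\tag{2}$$

Here $M$ is the on-shell four-boson amplitude, and $\bar M$ is obtained by conjugating its coefficients. The fermion couplings enter through $w=|g_L|^2+|g_R|^2$ and $a=\pm(|g_L|^2-|g_R|^2)$. In the SM, $a\ne0$ for every $W$ and $Z$ leg, and $a=0$ for photons.

Only diagrams in which each pair annihilates into its own boson contribute to (1). No other propagator is singular at a generic point of the pole. Indeed, the momentum of such a propagator either splits a pair, and then its square varies with $r_i$, or its square is one of the four-boson invariants $s,t,u$.

Since the masses are fixed, the perturbed amplitude has only simple poles. The corresponding coefficient of the linear correction is therefore $\delta R$, obtained by varying $w_i$, $a_i$ and $M$. Dipoles, right-handed charged currents and flavour-changing vertices drop out, because the SM amplitude with the same external states lacks the pole. Hence operators containing fermions or gluons enter $\delta R$ only through $w_i$ and $a_i$.

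*Step 2: $\delta R$ vanishes.* At fixed $x_1,x_2$, the linear correction is a rational function of the final momenta, up to a non-zero phase-space factor.

The complexified phase space is irreducible. Its spinors form a $2\times6$ and a $6\times2$ matrix with a fixed invertible product, and $GL(6,\mathbb C)$ acts transitively on such pairs. Physical phase space is a real form of full dimension. A correction that vanishes on an open set of physical events therefore vanishes for all complex momenta.

Extracting the pole gives $\sum_{ij}F_i(x_1)F_j(x_2)\,\delta R_{ij}=0$. At fixed $\tau$ the $\delta R_{ij}$ do not depend on $y$, so by (L) each of them vanishes. This holds for an interval of $\hat s=(k_1+k_2)^2$.

Now fix generic $q_i$. For a massive leg, $r_i$ ranges over an irreducible quadric. For a photon, it ranges over two planes, and we choose one. On the product of these surfaces, $\delta R_{ij}$ is a polynomial and $\hat s$ is not constant. The polynomial vanishes on infinitely many level sets of $\hat s$, so it vanishes identically.

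We use the class $UD$ for the $W$ poles, and the classes $UU$ and $DD$ for $ZZZZ$.

*Step 3: separating the $C$-even part.* For a Hermitian vertex made of vectors and $h$, the momentum-space coefficient is real if the vertex is $C$-even and imaginary if it is $C$-odd. Thus the SM amplitude $M$ is real, and $\delta M=X+iY$, where $X$ and $Y$ are real and come from the $C$-even and $C$-odd vertices. Writing $\mathbf T$ for the product of the four $T_i$, we have

$$0=\delta\mathbf T\cdot(M\otimes M)+\mathbf T\cdot(X\otimes M+M\otimes X)+i\,\mathbf T\cdot(Y\otimes M-M\otimes Y).\tag{3}$$

Reversing all four $r_i$ transposes every $T_i$ and $\delta T_i$. The first two terms of (3) are even under this reversal and the third is odd, so the two parts vanish separately.

For a massive leg, let $n$ be a null vector with $n\cdot q=0$. The quadric contains a line $r=\zeta n+r_0$, on which $T=-w\zeta^2\,nn+O(\zeta)$. For a photon, $r$ is a polarisation vector $n$ of definite helicity, up to a multiple of $q$. The Ward identity then reduces $T$ to $-w\,nn$. Taking the leading term on each massive leg, the even part of (3) becomes

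$$M(n_1,\dots,n_4)\,\Big[2X(n_1,\dots,n_4)+M(n_1,\dots,n_4)\sum_i\frac{\delta w_i}{w_i}\Big]=0 .$$

For every choice of photon helicities $M\not\equiv0$, since it has a $W$ or Higgs pole. The null cones are irreducible and span the massive polarisation spaces. Therefore

$$X=\nu M,\qquad \nu=-\frac12\sum_i\frac{\delta w_i}{w_i}.\tag{4}$$

*Step 4: factorisation.* Suppose a variation of $M$ equals $\nu M$, and consider a massive exchange pole with non-zero SM vertices $V_1,V_2$.

Rotating the kinematics of one vertex by an element $S$ of the little group of the exchanged particle gives another point on the pole. There the residue is $V_1SV_2$. The matrices $S$ span all matrices on the spin space, because the representation is irreducible. The relation between the residues therefore holds without contracting the spin index:

$$\delta V_1\otimes V_2+V_1\otimes\delta V_2=\nu\,V_1\otimes V_2 .$$

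It follows that

$$\delta V_1=\mu_1V_1,\qquad \delta V_2=\mu_2V_2,\qquad \mu_1+\mu_2=\nu.\tag{5}$$

Apply this to the $W$ pole of $WW\gamma\gamma$, for all photon helicities. The $WW\gamma$ vertex is rescaled by $\nu/2$. Since $e$ is fixed, $\nu=0$ and the vertex is unchanged. By (4), $\delta w_W=0$.

The leptonic width fixes $w_\ell$, so $\nu=0$ for $WWZZ$ and $WWZ\gamma$ as well. For $ZZZZ$, the classes $UU$ and $DD$ give $\nu=-\delta w_u/w_u=-\delta w_d/w_d$. The hadronic width fixes $2w_u+3w_d$, so $\nu=0$ here too. Hence $X=0$ in all four amplitudes.

*Step 5: the $C$-odd part.* For $ZZZZ$, $Y$ vanishes by $C$. For $WWZZ$, each $T_i$ spans all bilinear forms on its three-dimensional polarisation space. Its part even in $r_i$ spans the symmetric forms, and its odd part spans the antisymmetric ones because $a_i\neq0$.

The odd part of (3) then gives $Y\otimes M=M\otimes Y$. So $Y=\theta(t,u)M$ for a Lorentz-invariant function $\theta$.

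Exchanging the two $W$ legs preserves $M$ and reverses $Y$, so $\theta(t,u)=-\theta(u,t)$. Exchanging the two $Z$ legs preserves both, so $\theta(t,u)=\theta(u,t)$. Thus $Y=0$, which proves part 1.

*Step 6: the remaining couplings.* Use (5) with $\nu=0$. The $W$ pole of $WWZZ$ fixes the $WWZ$ vertex. The Higgs pole of $ZZZZ$ fixes $hZZ$, and that of $WWZZ$ then fixes $hWW$. The Higgs residues in $WWZ\gamma$ and $WW\gamma\gamma$ are the SM $hWW$ vertex times $\delta V_{hZ\gamma}$ and $\delta V_{h\gamma\gamma}$, so these vanish. This proves part 2.

Only the $\delta a_i$ now remain in (3). At the $s$-channel Higgs pole, $M\propto g^{\mu_1\mu_2}g^{\mu_3\mu_4}$, and so $R\propto(T_1\cdot T_2)(T_3\cdot T_4)$. The part of $T_i\cdot T_j$ odd in $r_i$ is a non-zero function times $a_ia_j$. Hence $WWZZ$ fixes $a_\ell^2$, and $ZZZZ$ then fixes $a_u^2$ and $a_d^2$. Together with the $w$'s, these fix the couplings in part 3. ∎

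## 3 The complete bosonic sector through dimension 8

### 3.1 Operators

The Warsaw basis [7] has 11 electroweak bosonic operators:

- $\mathcal O_\varphi$, $\mathcal O_{\varphi\Box}$ and $\mathcal O_{\varphi D}$;
- $\mathcal O_W$, $\mathcal O_{\varphi W}$, $\mathcal O_{\varphi B}$, $\mathcal O_{\varphi WB}$ and their four duals.

At dimension 8 there are 55 [8]. Of these, 34 are aQGCs: 3 of S type, 15 of M type and 16 of T type [6]. The other 21 belong to the classes $\varphi^8$ (1), $\varphi^6D^2$ (2), $X^3\varphi^2$ (4), $X^2\varphi^4$ (8) and $X\varphi^4D^2$ (6).

Put $\Delta=\varphi^\dagger\varphi-v^2/2$. A star means that the operator with one field strength dualised is included as well. We define 13 operators,

$$\begin{gathered}\Delta^3,\quad \Delta^4,\quad \Delta^2|D\varphi|^2,\quad \Delta^2W^I_{\mu\nu}W^{I\mu\nu}\ (\star),\quad \Delta^2B_{\mu\nu}B^{\mu\nu}\ (\star),\quad \Delta\,\mathcal O_W\ (\star),\\ i\Delta\,(D^\mu\varphi^\dagger\tau^ID^\nu\varphi)W^I_{\mu\nu}\ (\star),\qquad i\Delta\,(D^\mu\varphi^\dagger D^\nu\varphi)B_{\mu\nu}\ (\star),\end{gathered}\tag{6}$$

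and nine more,

$$\begin{aligned}N_1&=(\varphi^\dagger\varphi)\,\mathcal O_{\varphi D},\\ N_2&=\epsilon^{IJK}(\varphi^\dagger\tau^I\varphi)B_\mu{}^\nu W^J_\nu{}^\rho W^K_\rho{}^\mu\ (\star),\\ N_3&=(\varphi^\dagger\varphi)\,\mathcal O_{\varphi WB}\ (\star),\\ N_4&=(\varphi^\dagger\tau^I\varphi)(\varphi^\dagger\tau^J\varphi)W^I_{\mu\nu}W^{J\mu\nu}\ (\star),\\ N_5&=i\epsilon^{IJK}(\varphi^\dagger\tau^I\varphi)(D^\mu\varphi^\dagger\tau^JD^\nu\varphi)W^K_{\mu\nu}\ (\star).\end{aligned}\tag{7}$$

The highest-dimension terms of (6), together with (7), span $\mathcal O_\varphi$ and the 21 non-aQGC operators. The lower terms of (6) reduce to SM parameter shifts and Warsaw operators, some of them fermionic. The change of basis is therefore triangular.

Every perturbation through dimension 8 is thus a sum of SM shifts, operators containing fermions or gluons, the operators (6), and 53 **visible** operators. The visible operators are the ten bosonic Warsaw operators other than $\mathcal O_\varphi$, the 34 aQGCs, and the nine in (7).

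**Theorem 2.** *If a SMEFT perturbation through dimension 8 is flat, its 53 visible coefficients vanish, except possibly for a multiple of $\mathcal O_{S2}-\mathcal O_{S0}$. This holds whatever its fermionic and gluonic coefficients are. Conversely, $\mathcal O_{S2}-\mathcal O_{S0}$ and the operators (6) are flat.*

We prove the converse first. With massless fermions, each vector leg of a bosonic vertex must lead to at least one fermion line. Each Higgs leg must lead to at least two. A vertex with $n_h$ Higgs legs and $n_V$ vector legs therefore needs $2n_h+n_V$ fermion lines.

Every vertex in (6) has $2n_h+n_V\ge5$, whereas VBS has at most four lines. The operators (6) also leave the six constants unchanged. They are therefore invisible in all these processes.

The only vertex of $\mathcal O_{S2}-\mathcal O_{S0}$ with $2n_h+n_V\le4$ is $W^+W^+W^-W^-$, as (9) below shows. It needs four charged currents, so it cannot contribute to $e^+e^-\mu^+\mu^-jj$.

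The direct statement is proved in the next two subsections.

### 3.2 The 19 operators with three-point vertices

Absorb the gauge couplings into the fields, and write $Z_\mu=W^3_\mu-B_\mu$ and $\rho=v+h$. The photon and the canonical $Z$ then have $(W^3,B)$ components $e(1,1)$ and $e(\cot\theta_W,-\tan\theta_W)$.

Eight of the 19 operators modify the unitary-gauge Lagrangian to

$$\begin{aligned}\mathcal L={}&-\tfrac14(g^{-2}+f_W)W^I_{\mu\nu}W^{I\mu\nu}-\tfrac14(g'^{-2}+f_B)B_{\mu\nu}B^{\mu\nu}-\tfrac14f_3W^3_{\mu\nu}W^{3\mu\nu}-\tfrac12f_\times W^3_{\mu\nu}B^{\mu\nu}\\&+\tfrac18\rho^2\big[2W^+_\mu W^{-\mu}+(1+f_Z)Z_\mu Z^\mu\big]+\tfrac12(1+f_h)(\partial\rho)^2-V(\rho),\end{aligned}\tag{8}$$

where

$$f_W=x_W\rho^2,\quad f_B=x_B\rho^2,\quad f_3=y_3\rho^4,\quad f_\times=x_\times\rho^2+y_\times\rho^4,\quad f_Z=x_Z\rho^2+y_Z\rho^4 .$$

The numbers $x_W,x_B,y_3,x_\times,y_\times,x_Z,y_Z$ are non-zero multiples of the coefficients of $\mathcal O_{\varphi W},\mathcal O_{\varphi B},N_4,\mathcal O_{\varphi WB},N_3,\mathcal O_{\varphi D},N_1$, in that order. The function $f_h$ receives contributions from $\mathcal O_{\varphi\Box}$, $\mathcal O_{\varphi D}$ and $N_1$.

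We now apply part 2 of Theorem 1.

1. **Field-strength terms.** The four $hV_{\mu\nu}V'^{\mu\nu}$ couplings vanish, so $f_W'=f_B'=f_3'=f_\times'=0$ at $\rho=v$. This gives $x_W=x_B=y_3=0$ and $x_\times=-2v^2y_\times$. The non-abelian part of $W^3_{\mu\nu}$ gives $\delta\kappa_\gamma=g^2(f_3+f_\times)|_{\rho=v}=g^2v^2x_\times/2$. Hence $x_\times=y_\times=0$.

2. **Their five duals.** The same argument applies, using $hV_{\mu\nu}\tilde V'^{\mu\nu}$ and $\tilde\kappa_\gamma$.

3. **Three field strengths.** The operators $\mathcal O_W$ and $N_2$ couple the charged field strengths to a combination $cW^3+c'B$. The conditions $\lambda_\gamma=\lambda_Z=0$ read $c+c'=0$ and $c\cot\theta_W-c'\tan\theta_W=0$. So $c=c'=0$. The duals vanish in the same way through $\tilde\lambda_\gamma$ and $\tilde\lambda_Z$.

4. **$C$-odd terms.** At $h=0$, $N_5$ is a non-zero multiple of $W^-_\mu Z_\nu W^{+\mu\nu}+\text{h.c.}$ On shell, its cubic part is the $g_4^Z$ vertex, and that of its dual is the $g_5^Z$ vertex. No other operator generates these, so both coefficients vanish.

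5. **Mass terms.** The gauge kinetic terms now have SM form. The fixed couplings $e$ and $g\cos\theta_W$ determine $g$ and $g'$. Then $m_W$ determines $v$, and $m_Z$ gives $f_Z(v)=0$. The $hW^+_\mu W^{-\mu}$ coupling gives $f_h(v)=0$, and the $hZ_\mu Z^\mu$ coupling gives $f_Z'(v)=0$. The two conditions on $f_Z$ force $x_Z=y_Z=0$, and then $c_{\varphi\Box}=0$.

All 19 coefficients vanish. What is left of $\delta M$ is the aQGC contact term.

### 3.3 The 34 quartic couplings

**Lemma.** *If a combination of aQGCs gives no contribution to the on-shell $WWZZ$, $WW\gamma\gamma$ and $ZZZZ$ amplitudes, it is a multiple of $\mathcal O_{S2}-\mathcal O_{S0}$.*

**Proof.** Define $G_{\mu\nu}=D_\mu\varphi^\dagger D_\nu\varphi$ and $G^I_{\mu\nu}=D_\mu\varphi^\dagger\tau^ID_\nu\varphi$. At $h=0$, in units of $v^2/4$,

$$\begin{gathered}G_{\mu\nu}=W^-_\mu W^+_\nu+\tfrac12Z_\mu Z_\nu,\qquad G^3_{\mu\nu}=W^-_\mu W^+_\nu-\tfrac12Z_\mu Z_\nu,\\ \sum_{I=1,2}G^I_{\mu\nu}K^I=-\big(W^-_\mu Z_\nu K^++Z_\mu W^+_\nu K^-\big)\end{gathered}\tag{9}$$

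for any triplet $K^I$.

At large energy $E$ and fixed angle, a leg gives a factor $E$ only if it is longitudinal and undifferentiated, or transverse and in a field strength. The $E^4$ terms with four, two and no longitudinal legs therefore come from the S, M and T types respectively. Each type can be treated separately. We write $X_L,X_R$ for the self-dual and anti-self-dual parts of a field strength, which couple to opposite helicities.

*S type.* The operators are $\mathcal O_{S0}=G_{\mu\nu}G^{\mu\nu}$, $\mathcal O_{S1}=(G^\mu{}_\mu)^2$ and $\mathcal O_{S2}=G_{\mu\nu}G^{\nu\mu}$. The longitudinal $WWZZ$ amplitude is proportional to

$$c_{S1}s^2+\tfrac12(c_{S0}+c_{S2})(t^2+u^2).$$

It vanishes only for multiples of

$$\mathcal O_{S2}-\mathcal O_{S0}\propto(W^+\!\cdot W^-)^2-(W^+\!\cdot W^+)(W^-\!\cdot W^-).$$

*M type.* Up to $L\leftrightarrow R$, there are three Lorentz structures. Label the longitudinal legs 1, 2 and the transverse legs 3, 4. The structures and their $E^4$ amplitudes are:

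| Structure | Operator | Amplitude |
|---|---|---|
| scalar | $G^\mu{}_\mu\,X_L\cdot X'_L$ | $s\,[34]^2$ |
| antisymmetric | $G_{\mu\nu}[X_L,X'_L]^{\mu\nu}$ | $(t-u)[34]^2$ |
| tensor | $G_{\mu\nu}(X_LX'_R)^{\mu\nu}$ | $\langle4\lvert q_1\rvert3]^2$ |

These amplitudes are linearly independent. The 15 operators form four families:

- $G\,W^IW^I$: scalar and tensor, 3 real coefficients.
- $\epsilon^{IJK}G^IW^JW^K$: antisymmetric and tensor, 3 real coefficients.
- $G^IW^IB$: all three structures, 6 real coefficients.
- $G\,BB$: scalar and tensor, 3 real coefficients.

Three polarisation choices in $WWZZ$ remove them all.

First take both $Z$ bosons longitudinal. The first family contributes, as does the tensor of the second. The antisymmetric structure drops out because $Z_\mu Z_\nu$ is symmetric. The two tensors multiply $W^+_LW^-_R\pm W^-_LW^+_R$, with opposite signs, and are therefore independent. All these coefficients vanish.

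Next take one $W$ and one $Z$ longitudinal. The scalar and tensor structures of the third family now appear alone, so they vanish. By (9), the two antisymmetric structures enter through $[W^\pm_L,\;cB_L\pm ic'W^3_L]$, where $c$ and $c'$ are proportional to their coefficients. The two charge assignments give $-c\tan\theta_W\pm ic'\cot\theta_W=0$, so $c=c'=0$. The conjugate structures vanish with them.

Finally take both $W$ bosons longitudinal. Only the fourth family is left, and it must vanish.

*T type.* For a neutral field strength $V$, consider

$$\begin{gathered}(W^+_L\!\cdot W^-_L)(V_L\!\cdot V_L),\qquad (W^+_L\!\cdot V_L)(W^-_L\!\cdot V_L),\qquad (W^+_L\!\cdot W^-_L)(V_R\!\cdot V_R),\\ (W^+_L\!\cdot V_L)(W^-_R\!\cdot V_R)+(W^+\leftrightarrow W^-),\end{gathered}\tag{10}$$

together with the conjugates of the first three. These seven structures are independent on shell. The first two give $[12]^2[34]^2$ and $[13]^2[24]^2+[14]^2[23]^2$, which are not proportional. All other pairs have different helicities.

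The seven $W^2B^2$ operators give exactly these structures with $V=B$. The six $W^4$ operators are

$$(W^I_L\!\cdot W^I_L)^2,\quad (W^I_L\!\cdot W^J_L)^2,\quad (W^I_L\!\cdot W^I_L)(W^J_R\!\cdot W^J_R),\quad (W^I_L\!\cdot W^J_L)(W^I_R\!\cdot W^J_R),$$

and the conjugates of the first two. They give six independent combinations of (10) with $V=W^3$.

For each structure, let $c$ and $c'$ be its coefficients with $V=W^3$ and $V=B$. The amplitudes $WW\gamma\gamma$ and $WWZZ$ impose

$$c+c'=0,\qquad c\cot^2\theta_W+c'\tan^2\theta_W=0 .$$

Since $\theta_W\neq\pi/4$, both coefficients vanish. The three $B^4$ operators, $(B_L^2)^2$, $(B_R^2)^2$ and $B_L^2B_R^2$, then give different helicity amplitudes in $ZZZZ$ and vanish too. ∎

The aQGC contribution to $WW\gamma\gamma$ is $C$-even. The structures (10) are $C$-even, and two photon field strengths select the symmetric part of $W^-_\mu W^+_\nu$ in the M type. Part 1 of Theorem 1 therefore supplies the hypothesis of the Lemma. This completes the proof of Theorem 2. ∎

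### 3.4 Consequences

**Same-sign $WW$.** Add the channel $e^+\nu_e\mu^+\nu_\mu jj$, with the neutrino momenta taken as known and (L) holding on its event region. Steps 1–3, applied to four $W$ poles in the class $UU$, give $X=\nu M$. For the direction left by Theorem 2, $X$ is a contact term, while $M$ has poles. Hence $\nu=0$ and $X=0$. Since $\mathcal O_{S2}-\mathcal O_{S0}$ has a non-zero on-shell vertex, all 53 visible coefficients are fixed.

**Diboson production.** With three fermion lines, neither Higgs nor quartic vertices contribute. At $\rho=v$, the functions $f_W$ and $f_B$ only rescale $g$ and $g'$, and their duals multiply total derivatives. What remains is $f_3$, $f_\times$, their two duals, $f_Z$, the four coefficients of item 3 and the two of item 4. Tree-level diboson production thus sees at most 11 of the 53 directions. The loop-induced process $gg\to h\to VV$ included in [2] lies outside this count.

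**The programme of Ref. [1].** A fit with the dimension 6 basis and all 34 aQGCs covers 44 of the 53 visible directions. The operators (7) are a minimal completion. Comparing the restricted and complete fits therefore amounts to testing these nine coefficients. The omitted operator used as an example in [1], $(\varphi^\dagger\varphi)\mathcal O_W$, is not among them. By (6), it is indistinguishable from $\tfrac12v^2\mathcal O_W$ in these processes.

**Corollary.** *Take the 16 operators of [1, 2], $\mathcal O_{\varphi\Box}$, the nine operators (7), and the 33 aQGCs modulo $\mathcal O_{S2}-\mathcal O_{S0}$. If $G_F$ is added to the measured constants, this 59-parameter linear fit has no flat direction.*

**Proof.** Theorem 2 removes the 52 bosonic coefficients. Part 3 of Theorem 1 then gives

$$c^{(3)}_{\varphi q}\pm c^{(1)}_{\varphi q}=c_{\varphi u}=c_{\varphi d}=c_{\varphi e}=c^{(1)}_{\varphi l}+c^{(3)}_{\varphi l}=0 .$$

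Finally, $G_F$ gives $c^{(3)}_{\varphi l}=0$. ∎

Terms of higher order in the coefficients do not change the Jacobian at the SM point. The SM therefore remains an isolated solution when they are included.

For fits of the aQGCs alone, such as [4], a global statement holds.

**Theorem 3.** *Let only the aQGCs vary, and keep both the linear and the quadratic terms. Two points with the same cross section on $\Omega$ differ by a multiple of $\mathcal O_{S2}-\mathcal O_{S0}$.*

**Proof.** Steps 1 and 2 apply to the difference of the two cross sections, with the same $T_i$ in both. Call the two four-boson amplitudes $M$ and $M'$.

For $WWZZ$, the spanning property in Step 5 gives $M'\otimes\bar M'=M\otimes\bar M$. So $M'=\eta M$ and $\bar M'=\eta^{-1}\bar M$ for a rational function $\eta(t,u)$. By Hermiticity, $\bar M$ is $M$ with the $W$ legs exchanged, so $\eta(t,u)\,\eta(u,t)=1$. Bose symmetry of the $Z$ legs gives $\eta(t,u)=\eta(u,t)$. Hence $\eta=\pm1$.

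For $WW\gamma\gamma$ and $ZZZZ$ the amplitudes are real. Null polarisations give $M'^2=M^2$, so again $M'=\pm M$ for each choice of photon helicities.

In each case $M$ and $M'$ share the same non-zero SM poles, which excludes the minus sign. The Lemma, applied to the difference of the two points, finishes the proof. ∎

## 4 Computational cost and pseudo observables

Ref. [1] counts $n(n+3)/2$ linear and quadratic predictions for $n$ operators. The 14 flat directions of Theorem 2 have vanishing single-insertion amplitudes, so they drop out of the squared terms as well. For the bosonic sector of the four-lepton channel, the count falls from 2277 to 1430. The 52 linear predictions cannot be reduced further.

Theorem 2 also supplies one pseudo observable for each of the 52 coefficients, through the optimal-observable construction [18]. Take $\Omega$ bounded away from singularities and from zeros of the SM cross section. Consider all perturbations through dimension 8 that preserve the six constants. Their relative corrections $d\delta\sigma/d\sigma_{\rm SM}$ form a finite-dimensional subspace $\mathcal S$ of $L^2(d\sigma_{\rm SM})$.

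By Theorem 2, each coefficient $c_k$ is a well-defined linear functional on $\mathcal S$. There is thus a unique weight $\omega_k\in\mathcal S$ with

$$\int_\Omega\omega_k\,d\delta\sigma=c_k .\tag{11}$$

At linear order, this moment is insensitive to every other operator, including the fermionic and gluonic ones. At integrated luminosity $L$, its statistical variance in the SM is $L^{-1}\int\omega_k^2\,d\sigma_{\rm SM}$, which is finite. Any other weight obeying (11) differs from $\omega_k$ by a function orthogonal to $\mathcal S$, and so has a larger variance.

Finitely many measurements suffice for the fit in the Corollary. Since its Jacobian has full rank, one can choose 59 quantities, among the constants and the cross sections at individual phase-space points, whose Jacobian determinant is non-zero. By continuity, the points can be replaced by small bins.

The same determinant controls finite widths. Insert fixed widths in the propagators, and multiply the widths and their shifts by a common factor $\xi$. The determinant at the chosen points is rational in $\xi$ and non-zero at $\xi=0$. The Corollary therefore persists for all but finitely many $\xi$.

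## 5 Conclusions

The complementarity of VBS and diboson data, found in [1] for pairs of dimension 6 operators, extends to an exact statement about the whole electroweak bosonic sector through dimension 8. One fully reconstructible VBS channel, with six precision constants, determines 52 combinations, against at most 11 for tree-level diboson production. Fermionic and gluonic operators cannot imitate any of them. The nine operators (7) are what must be added to the dimension 6 and aQGC bases.

These results are at tree level, assume known parton densities obeying (L), and concern exact degeneracies. The 53rd direction has been established only with resolved neutrino momenta. We have derived no numerical limits, and some visible directions may be weakly constrained at realistic luminosity. Evaluating the variances of the moments (11), with detector effects and higher orders, would show how many of them the HL-LHC can reach.

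## References

[1] R. Gomez-Ambrosio and G. Magni, *SMEFT analysis of the electroweak sector: challenges beyond dimension 6*, arXiv:2110.15840.

[2] J. J. Ethier, R. Gomez-Ambrosio, G. Magni and J. Rojo, Eur. Phys. J. C 81 (2021) 560, arXiv:2101.03180.

[3] R. Bellan et al., arXiv:2108.03199.

[4] ATLAS Collaboration, Phys. Lett. B 879 (2026) 140683, arXiv:2603.18630.

[5] O. J. P. Éboli, M. C. Gonzalez-Garcia and J. K. Mizukoshi, Phys. Rev. D 74 (2006) 073005, hep-ph/0606118.

[6] G. Durieux, G. N. Remmen, N. L. Rodd et al., *LHC EFT WG Note: Basis for Anomalous Quartic Gauge Couplings*, arXiv:2411.02483.

[7] B. Grzadkowski, M. Iskrzyński, M. Misiak and J. Rosiek, JHEP 10 (2010) 085, arXiv:1008.4884.

[8] C. W. Murphy, JHEP 10 (2020) 174, arXiv:2005.00059; H.-L. Li et al., Phys. Rev. D 104 (2021) 015026, arXiv:2005.00008.

[9] T. Corbett et al., arXiv:2304.03305.

[10] A. Helset, A. Martin and M. Trott, arXiv:2001.01453.

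[11] S. Chang, M. Chen, D. Liu and M. A. Luty, arXiv:2212.06215.

[12] A. Greljo, G. Isidori, J. M. Lindert and D. Marzocca, Eur. Phys. J. C 76 (2016) 158, arXiv:1512.06135.

[13] K. Hagiwara, Q. Li and K. Mawatari, arXiv:0905.4314.

[14] R. Ashby-Pickering, A. J. Barr and A. Wierzchucka, arXiv:2209.13990.

[15] A. Azatov, R. Contino, C. S. Machado and F. Riva, arXiv:1607.05236; G. Panico, F. Riva and A. Wulzer, arXiv:1708.07823.

[16] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B 282 (1987) 253.

[17] G. Durieux, T. Kitahara, Y. Shadmi and Y. Weiss, arXiv:1909.10551; R. Aoude and C. S. Machado, arXiv:1905.11433.

[18] M. Diehl and O. Nachtmann, Z. Phys. C 62 (1994) 397.
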